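\documentclass{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Planar Bistable Fronts under Translation-Invariant Noise:\\
Stability for All Time on the Whole Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

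\begin{document}
\maketitle

\begin{abstract}
\noindent We study the scalar bistable reaction-diffusion equation on $\R^d$, $d\ge2$, with translation-invariant multiplicative noise of small but fixed strength $\sigma$. For isotropic noise we prove that the planar wave is stable for all time. At any late time and any transverse location, the solution is close to a translate of the wave outside an event of probability $e^{-\mu/\sigma^2}$, where $\mu$ depends on neither the time nor the location. Without isotropy, we show that the front has a deterministic limiting speed, that its fluctuations are at most $t^{1/2+o(1)}$, and we compute the $\sigma^2$-correction to the speed. The proofs combine an exact entropy identity for the front with an iteration that descends from the scale $t$ to the scale of the wave profile.
\end{abstract}

\section{Introduction}\label{sec:intro}
This paper concerns planar fronts of the equation
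\begin{equation}\label{eq:u}
\dd u=[\Delta u+f(u)+\sigma^2h(u)]\,\dd t+\sigma g(u)\,\dd W^Q_t,\qquad x=(x_1,y)\in\R\times\R^{d-1},
\end{equation}
with $d\ge2$. The nonlinearity $f$ is bistable, the Gaussian noise has covariance $\delta(t-t')q(x-x')$, and the choice $h=\frac12q(0)gg'$ gives the Stratonovich interpretation. The model case is the Nagumo equation with a fluctuating threshold,
\begin{equation}\label{eq:nagumo}
f(u)=u(1-u)(u-u_*),\qquad g(u)=u(1-u),\qquad 0<u_*<\tfrac12 .
\end{equation}
We keep $\sigma$ fixed and ask what the front looks like, and how fast it moves, as $t\to\infty$.

\paragraph{Deterministic setting}
For $\sigma=0$ there is a planar wave $\Phi(x_1-c_0t)$, which attracts all front-like data in one dimension \cite{FM}. Its stability on $\R^d$ is treated in \cite{Kap} for localised perturbations and in \cite{MN,RW} for bounded ones. In the latter case the local phase follows a viscous Hamilton--Jacobi equation.

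\paragraph{Stochastic setting}
Van den Bosch and Hupkes \cite{BH24} considered systems with translation-invariant noise on a cylinder $\R\times\mathbb T^{d-1}$ of fixed width. They bound the probability of leaving a neighbourhood of the wave before time $T$ by $2Te^{-\mu/\sigma^2}$. They leave open the case of the whole space, and they ask how the transverse directions affect the speed, in view of the experiments in \cite{SN}. Their sequel \cite{BH25} treats $\R^d$ on polynomial or exponential time scales, for noise that is localised in $y$. In one dimension, a formula for the $\sigma^2$-correction to the limiting speed was conjectured in \cite{HH1,HH2}, and conditional expansions were obtained in \cite{BHH}.

These arguments stop at the first large excursion from the wave. For translation-invariant noise on $\R^d$, one must expect such an excursion to occur somewhere at once. In addition, the interface is predicted to obey a KPZ equation \cite{RRC}, so that in low dimensions it should become rough. A theory for all time therefore has to show that defects heal, and that the roughness which builds up on large scales does not tilt the front locally.

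\paragraph{Main result}
We establish both facts for scalar equations.

\begin{theorem}[Summary of Theorems \ref{thm:speed}--\ref{thm:main}]
Under the assumptions of \S\ref{sec:main} and for small $\sigma>0$, every solution with front-like initial data travels with a deterministic speed $c_\sigma=c_0+c_2\sigma^2+o(\sigma^2)$, where $c_2$ is given by \eqref{eq:c2}. If $q$ is radial, then for all $\eta,R>0$ there are $\mu,t_0>0$ such that for small $\sigma$
\[
\sup_{t\ge t_0}\ \sup_{y_0\in\R^{d-1}}\ \PP\Big(\inf_{\gamma\in\R}\ \sup_{x_1\in\R,\ |y-y_0|\le R}|u(t,x)-\Phi(x_1-\gamma)|>\eta\Big)\le e^{-\mu/\sigma^2}.
\]
\end{theorem}

The bound has the same order in $\sigma$ as that of \cite{BH24}, but it does not deteriorate with time, and it needs neither a cylinder nor localised noise. On the other hand, \cite{BH24,BH25} cover systems. Our proofs use the comparison principle, the condition $c_0\ne0$ and the positivity of $g$.

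\paragraph{Entropy}
We work with the variable $w=\Phi^{-1}(u)$, which is classical in the study of sharp interface limits \cite{BBS}. In this variable we find an exponentially weighted functional whose dissipation is an exact square. No closeness to the wave is required. The functional controls the propagation of fronts with the correct large deviation rate, forces thick fronts to sharpen, and yields the coefficient $c_2$.

\paragraph{Large scales}
To construct $c_\sigma$ we use Kesten's martingale method \cite{Kes} for half-space data, following the scheme of Armstrong and Cardaliaguet \cite{AC}. The closest results are those for ignition reactions in time-independent random media of dimension at most three \cite{LZ,ZZ,ZZ2}, which rest on the bound for the front width in \cite{Zl}. We absorb small errors by a slight increase of the forcing; a similar device appears in \cite{FI}. The descent through the scales is inspired by the straightness of geodesics in isotropic first-passage percolation \cite{HN} and by Caffarelli's treatment of flat free boundaries \cite{Caf}. It ends with a sliding argument of the type used in \cite{BeHa}.

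\paragraph{Organisation}
The assumptions and results are stated in \S\ref{sec:main}. We introduce the entropy in \S\ref{sec:entropy} and derive propagation bounds from it in \S\ref{sec:prop}. The limiting speed is treated in \S\ref{sec:speed} and stability in \S\ref{sec:stab}.

\section{Main results}\label{sec:main}

\subsection{Deterministic setup}
\begin{itemize}
\item[(Hf)] We have $f\in C^\infty([0,1])$ with $f(0)=f(1)=0$, $f'(0)<0$, $f'(1)<0$ and $\int_0^1f>0$. For some $u_*\in(0,1)$, $f$ is negative on $(0,u_*)$ and positive on $(u_*,1)$.
\end{itemize}
There are then a speed $c_0>0$ and a profile $\Phi$ with $\Phi'<0$ such that
\[
\Phi''+c_0\Phi'+f(\Phi)=0,\qquad \Phi(-\infty)=1,\quad \Phi(+\infty)=0.
\]
We use two results of \cite{FM} for $d=1$ and $\sigma=0$. The wave is Lyapunov stable in $L^\infty(\R)$, and every $[0,1]$-valued solution whose initial limits are $1$ at $-\infty$ and $0$ at $+\infty$ converges uniformly to a translate of the wave. We write
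\[
\psi_{\rm tw}(\xi)=e^{c_0\xi}\Phi'(\xi)\Big/\int_\R e^{c_0s}\Phi'(s)^2\,\dd s
\]
for the normalised adjoint eigenfunction.

\subsection{Stochastic setup}
\begin{itemize}
\item[(HSt)] The functions $g,h\in C^\infty([0,1])$ vanish at $0$ and $1$, and $g>0$ on $(0,1)$.
\item[(Hq)] The covariance $q$ is smooth, even and positive definite, with $q\ge0$, $q(0)>0$ and $q(x)\to0$ as $|x|\to\infty$.
\end{itemize}
Conditions (Hf), (HSt) and (Hq) are in force throughout. For each measurable $u_0:\R^d\to[0,1]$, standard theory \cite{Dal,CH} provides a unique mild solution of \eqref{eq:u} with values in $[0,1]$. It is smooth in $x$ for $t>0$, strong Markov, and monotone in $u_0$. The next two conditions are assumed only where stated.
\begin{itemize}
\item[(HIn)] For some $L>0$ we have $|u_0(x)-\one_{\{x_1<0\}}|\le Le^{-|x_1|/L}$ on $\R^d$.
\item[(HIso)] The covariance $q$ is radial.
\end{itemize}
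Note that (HIn) does not require $u_0$ to be close to $\Phi$.

\subsection{Overview}

\paragraph{Step 1: Sharpening}
We first show that fronts move with speed $c_0+\mathcal O(\sigma^2)$, and that they move strictly slower as long as $u$ is not close to $1$ on any large ball. The bulk of a front therefore catches up with its leading edge; see Proposition \ref{prop:sharp}.

\paragraph{Step 2: The limiting speed}
Let $v_*$ solve the linearised equation
\begin{equation}\label{eq:vstar}
\dd v_*=[\Delta+c_0\partial_{x_1}+f'(\Phi)]v_*\,\dd t+g(\Phi)\,\dd W^Q_t,\qquad v_*(0)=0,
\end{equation}
where $\Phi=\Phi(x_1)$, and set
\begin{equation}\label{eq:c2}
c_2=-\lim_{t\to\infty}\int_\R\Big[h(\Phi)+\tfrac12f''(\Phi)\,\E v_*(t,x_1,0)^2\Big]\psi_{\rm tw}\,\dd x_1 .
\end{equation}

\begin{theorem}[see \S\ref{sec:speed}]\label{thm:speed}
For every sufficiently small $\sigma>0$ there is a deterministic $c_\sigma>0$ with the following property. If \textnormal{(HIn)} holds and $\alpha>1/2$, then for some $\nu>0$ and all large $t$,
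\begin{equation}\label{eq:fluct}
\E\big|u(t,x)-\one_{\{x_1<c_\sigma t\}}\big|\le\exp(-t^\nu)\qquad\text{whenever }|x_1-c_\sigma t|\ge t^\alpha .
\end{equation}
Moreover, the limit \eqref{eq:c2} exists and $c_\sigma=c_0+c_2\sigma^2+o(\sigma^2)$ as $\sigma\downarrow0$.
\end{theorem}

Here $c_\sigma$ is the true long-time speed, not the instantaneous speed of \cite{BH24}. For wide cylinders and decaying correlations, the $\sigma^2$-coefficient of the latter retains only the first term in \eqref{eq:c2}. Remark \ref{rem:nagumo} gives an example in which the transverse fluctuations accelerate the front.

\paragraph{Step 3: Flatness on every scale}
For isotropic noise, fronts obey Huygens' principle with speed $c_\sigma$. We use this to bound the width and the tilt of the front uniformly in time. The exponents have not been optimised.

\begin{theorem}[see \S\ref{sec:flat}]\label{thm:flat}
Assume \textnormal{(HIn)} and \textnormal{(HIso)}. There are $\mu,\sigma_0,\ell_0>0$ such that the following holds for all $0<\sigma\le\sigma_0$, $\ell\ge\ell_0$, $t\ge1$ and $y_0\in\R^{d-1}$. With probability at least $1-\exp(-\mu(\ell+\sigma^{-2}))$ there is a $\gamma\in\R$ for which
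\begin{equation}\label{eq:flat}
|u(s,x)-\one_{\{x_1<\gamma\}}|\le e^{-\ell}\quad\text{if}\quad s\in[t,t+1],\quad |y-y_0|\le\ell^{75},\quad |x_1-\gamma|\ge\ell^{74.9}.
\end{equation}
\end{theorem}

\paragraph{Step 4: Stability for all time}
A Liouville theorem turns flatness into closeness to the wave.

\begin{theorem}[see \S\ref{sec:liouville}]\label{thm:main}
Assume \textnormal{(HIn)} and \textnormal{(HIso)}, and pick $\eta,R>0$. There are $\mu,\sigma_0,t_0>0$ such that for all $0<\sigma\le\sigma_0$, $t\ge t_0$ and $y_0\in\R^{d-1}$,
\begin{equation}\label{eq:main}
\PP\Big(\sup_{t\le s\le t+1}\ \inf_{\gamma\in\R}\ \sup_{x_1\in\R,\ |y-y_0|\le R}|u(s,x)-\Phi(x_1-\gamma)|>\eta\Big)\le e^{-\mu/\sigma^2}.
\end{equation}
\end{theorem}

\section{Entropy estimates}\label{sec:entropy}

\subsection{Preliminaries}
We write $B(x,r)$ for closed balls, $B(r)=B(0,r)$, and $\cF_t$ for the filtration of the noise. An inclusion holds \emph{in $D$} if it holds after intersecting its left side with $D$. The constants $C,\mu>0$ may change from line to line. They do not depend on $\sigma$, on the scale $\ell$, or on the initial data, except through $L$.

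Most statements involve a fixed exponent $K$ and are asserted for $\sigma\le\sigma_0$ and $\ell\ge\ell_0$. Here $C$, $\mu$ and $\ell_0$ may depend on $K$, but $\sigma_0$ does not. An event is called \emph{likely} if its probability is at least
\[
1-\exp\big(-\mu(\ell+\sigma^{-2})\big).
\]
An intersection of polynomially many (in $\ell$) likely events is likely. Since the bounds are uniform in the initial data, the strong Markov property and translation invariance let us apply them from any stopping time and around any point known at that time.

\begin{lemma}\label{lem:basic}
Let $u,\tilde u$ solve \eqref{eq:u}, and let $u^0$ be the solution with $\sigma=0$ and $u^0(0)=u_0$.
\begin{enumerate}[\upshape(i)]
\item We have $\E(u-\tilde u)_+(t)\le e^{Ct}e^{t\Delta}(u_0-\tilde u_0)_+$.
\item For any $t\ge1$ and $x$, it is likely that the $C^{1/2}$-seminorm of $u(s)$ on $B(x,1)$ is at most $\ell$ for all $s\in[t,t+1]$. This remains true if a bounded drift is added to \eqref{eq:u}.
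\item For $S,R,\eta>0$ there is a $\mu>0$ with $\PP(\sup_{[0,S]\times B(R)}|u-u^0|>\eta)\le e^{-\mu/\sigma^2}$ for small $\sigma$.
\item Let $\dd v=[\Delta+f'(u^0)]v\,\dd t+g(u^0)\,\dd W^Q_t$ with $v(0)=0$. At a fixed point $(S,x)$ with $S>0$,
\[
(u,\nabla u)=(u^0,\nabla u^0)+\sigma(v,\nabla v)+\mathcal O(\sigma^2)
\]
in every $L^p(\Omega)$, $p<\infty$, uniformly in $u_0$. The vector $(u^0,\nabla u^0)$ and the covariance of the centred Gaussian vector $(v,\nabla v)$ depend continuously on $u_0\in L^1_{\rm loc}$.
\end{enumerate}
\end{lemma}
\begin{proof}
These facts are standard, so we are brief. If $F$ and $\tilde F$ are the reaction terms of $u$ and $\tilde u$, It\^o's formula for convex approximations of the positive part gives Kato's inequality
\begin{equation}\label{eq:kato}
\dd\!\int(u-\tilde u)_+\phi\le\int\big[(u-\tilde u)_+(\partial_t+\Delta)\phi+\one_{\{u>\tilde u\}}(F-\tilde F)\phi\big]\,\dd t+\dd(\text{martingale})
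\end{equation}
for smooth, exponentially decaying $\phi\ge0$. This implies (i).

Since $g$ and $q$ are bounded, the Burkholder--Davis--Gundy inequality shows that the stochastic convolution $I$ of $g(u)$ over a bounded time interval satisfies
\[
\|I(t,x)-I(t',x')\|_{L^p(\Omega)}\le C\sqrt p\,\big(|x-x'|+|t-t'|^{1/2}\big)^{3/4},\qquad p\ge2.
\]
By Kolmogorov's criterion, its parabolic $C^{1/2}$-norm on unit cubes has Gaussian tails. The mild formulation from time $t-1$ now gives (ii), and Gronwall's lemma in the norm $\sup_xe^{-|x|}|\cdot|$ gives (iii).

For (iv), Gronwall's lemma in the norm $\sup_x\|\cdot\|_{L^p(\Omega)}$ gives $u-u^0=\mathcal O(\sigma)$ and $u-u^0-\sigma v=\mathcal O(\sigma^2)$. As a map into $L^p(\Omega)$, the function $g(u)-g(u^0)$ has spatial $C^{1/2}$-norm $\mathcal O(\sigma t^{-1/4})$. This lets us differentiate the mild equation for the remainder and gives the same bound for its gradient. The continuity statement follows from the mild equations by dominated convergence.
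\end{proof}

We use (ii) to pass from integral bounds to pointwise bounds. If a function has $C^{1/2}$-seminorm at most $2\ell$ on $B(x,1)$ and takes the value $\zeta\in(0,1]$ at $x$, then
\begin{equation}\label{eq:bump}
\text{it is at least $\zeta/2$ on }B\big(x,(\zeta/4\ell)^2\big).
\end{equation}
In particular, let $D$ be a half-space or a ball of radius at least one, and let $t\ge1$ and $\ell\ge\sigma^{-2}$. By Markov's inequality, for each $\mu>0$ there is a $\mu'>0$ such that
\begin{equation}\label{eq:upgrade}
\E u(t)\le e^{-\mu\ell}\text{ on }D\quad\Longrightarrow\quad\text{it is likely that }u(t)\le e^{-\mu'\ell}\text{ on }D\cap B(\ell^K).
\end{equation}
The same holds for $1-u$.

\subsection{The entropy identity}
The function $1-u$ solves an equation of the form \eqref{eq:u} with profile $1-\Phi(-\xi)$ and speed $-c_0$. To treat $u$ and $1-u$ together, we denote the speed by $c\in\{c_0,-c_0\}$ here, in Proposition \ref{prop:ball} and in \S\ref{sec:expansion}. The sign of $g$ plays no role in these arguments.

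Set $\beta=\Phi''/\Phi'$, and let $m$ be the probability density proportional to $e^{c\xi}\Phi'(\xi)^2$. Then $m'/m=c+2\beta$. We write $\bar b=\int_\R bm$. Linearising the wave equation at its rest states gives $|\Phi'|\asymp\Phi(1-\Phi)$ and finite limits
\begin{equation}\label{eq:beta}
\beta(+\infty)<-\max\{c,0\},\qquad\beta(-\infty)>\max\{-c,0\}.
\end{equation}
Hence $m'/m$ is bounded, with a negative limit at $+\infty$ and a positive limit at $-\infty$. Define
\[
\Psi(w)=\int_w^\infty m(s)e^{-\lambda s}\,\dd s,\qquad p(w)=\frac{\Psi(w)e^{\lambda w}}{m(w)},\qquad a=\lambda-c-\beta .
\]
We fix $\lambda\ge8$ so large that $a\ge1$, that $\frac12\le\lambda p\le2$, and that $\Psi\circ\Phi^{-1}$ and its first three derivatives vanish at $0$. Note that $\bar p=1/\lambda$.

Let $0<\delta\le\frac12$. Let $\varphi(t,x)$ be adapted, Lipschitz in $t$ and $C^2$ in $x$, with $|\nabla\varphi|\le1$, with $\Delta\varphi$ bounded, and with $\varphi+|x|$ bounded above. We introduce
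\[
w=\Phi^{-1}\big((1-\delta)u\big),\quad n=\nabla\varphi,\quad H=\varphi-w,\quad Z=m(w)e^{\lambda H},
\]
and the entropy
\[
X=\int\Psi(w)e^{\lambda\varphi}\,\dd x=\int pZ\,\dd x .
\]
Functions of one variable, such as $p$, $a$ and $\beta$, are evaluated at $w$. We have $w\ge-C\log(1/\delta)$. Where $u=0$ we have $w=+\infty$, and all the integrands below extend continuously by zero.

For $F\in\{f,g,h\}$ put $F_\delta(s)=(1-\delta)F(s/(1-\delta))$ on $[0,1-\delta]$, and $F_\delta=0$ elsewhere. The functions
\[
G_\delta=\frac{g_\delta(\Phi)}{\Phi'},\qquad\iota_\delta=-\frac{h_\delta(\Phi)}{\Phi'}+\tfrac12q(0)\,a\,G_\delta^2
\]
are bounded uniformly in $\delta$, and converge pointwise to $G_0$ and $\iota_0$ as $\delta\downarrow0$.

\begin{lemma}\label{lem:entropy}
There is a continuous martingale $M$ with $\dd\langle M\rangle\le C\sigma^2\dd t$ such that $\dd X\le\big(\int\mathcal BZ\,\dd x\big)\dd t+X\,\dd M$, where
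\begin{equation}\label{eq:B}
\mathcal B=\lambda p\,(\partial_t\varphi+c|n|^2)+(c+\beta)(1-|n|^2)+(cp-1)\Delta\varphi-a|\nabla H|^2+\sigma^2\iota_\delta+C\delta .
\end{equation}
\end{lemma}
\begin{proof}
Since $f$ is positive and decreasing just below $1$, we have $f_\delta(s)\le f(s)+C\delta s(1-s)$ on $[0,1-\delta]$. It\^o's formula gives
\[
\dd w=\Big[\mathcal N-e_\delta+\sigma^2\Big(\frac{h_\delta(\Phi)}{\Phi'}-\tfrac12q(0)\beta G_\delta^2\Big)\Big]\dd t+\sigma G_\delta\,\dd W^Q_t,\qquad\mathcal N=\Delta w+\beta(|\nabla w|^2-1)-c,
\]
where $e_\delta=(f_\delta-f)(\Phi)/|\Phi'|\le C\delta$. We have $\Psi'e^{\lambda\varphi}=-Z$ and $\Psi''e^{\lambda\varphi}=(\lambda-c-2\beta)Z$. Therefore
\begin{equation}\label{eq:ito}
\dd(pZ)=Z\big[\lambda p\,\partial_t\varphi-\mathcal N+e_\delta+\sigma^2\iota_\delta\big]\dd t-\sigma ZG_\delta\,\dd W^Q_t .
\end{equation}
Using $\nabla w=n-\nabla H$, we compute
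\begin{align*}
\nabla\cdot(Z\nabla H)&=Z\big[(c+2\beta)(n\cdot\nabla H-|\nabla H|^2)+\lambda|\nabla H|^2+\Delta\varphi-\Delta w\big],\\
\nabla\cdot(pZn)&=Z\big[n\cdot\nabla H-|n|^2+p(\lambda|n|^2+\Delta\varphi)\big].
\end{align*}
Combining the two, the terms in $n\cdot\nabla H$ cancel and we find
\[
-Z\mathcal N=\nabla\cdot(Z\nabla H-cpZn)+Z\big[c\lambda p|n|^2+(c+\beta)(1-|n|^2)+(cp-1)\Delta\varphi-a|\nabla H|^2\big].
\]
Now integrate \eqref{eq:ito} over $\R^d$. The quadratic variation of the noise term grows at a rate of at most $C\sigma^2q(0)(\int Z)^2\le C\sigma^2X^2$.
\end{proof}

\begin{lemma}\label{lem:hardy}
For every bounded continuous function $b$ and every $z\in\R^d$,
\begin{gather}
\Big|\int(b(w)-\bar b)\,Z|n|^2\Big|\le C\|b\|_\infty\int Z\big(|\nabla H|+|\Delta\varphi|\big),\label{eq:hardy}\\
\int Z(x)\big(|H(x+z)-H(x)|\wedge1\big)\,\dd x\le e^{C(1+|z|)}\int Z|\nabla H|.\label{eq:poincare}
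\end{gather}
\end{lemma}
\begin{proof}
By the limits of $m'/m$, the function $k(w)=m(w)^{-1}\int_{-\infty}^w(b-\bar b)m$ is bounded by $C\|b\|_\infty$. We obtain \eqref{eq:hardy} by integrating
\[
\nabla\cdot(kZn)=(b-\bar b)Z(|n|^2-n\cdot\nabla H)+kZ(\lambda n\cdot\nabla H+\Delta\varphi).
\]
For \eqref{eq:poincare}, follow the segment from $x$ to $x+z$ until $H$ has changed by one. On this part of the segment, $w$ changes by at most $1+|z|$, so $\log Z$ changes by at most $C(1+|z|)$. The integrand on the left is thus at most $e^{C(1+|z|)}\int_0^1(Z|\nabla H|)(x+sz)\,\dd s$.
\end{proof}

\section{Propagation bounds}\label{sec:prop}

\subsection{Shrinking and growing balls}
Given $R_1\ge1$ and $\delta_1\in(0,1)$, we call $x$ \emph{warm} at time $t$ if the average of $1-u(t)$ over $B(x,R_1)$ is at most $\delta_1$. The next result bounds the speed of invasion, and improves the bound by a fixed amount while there are no warm points.

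\begin{proposition}\label{prop:ball}
There is a $C_*\ge1$, and for each pair $(R_1,\delta_1)$ a $\kappa\in(0,c_0/2]$, both independent of $K$, with the following property. Suppose that $u_0\le e^{-\ell}$ on $B(R_0)$, where $\ell^2\le R_0\le\ell^K$. Set
\[
\eps=C_*(\sigma^2+\ell^{-1}),\qquad R(t)=R_0-(c+\eps)t+\kappa\int_0^t\theta(s)\,\dd s,
\]
where $\theta$ is progressively measurable with values in $\{0,1\}$, and $\theta(t)=1$ only if $B(R(t)+\ell)$ contains no warm point at time $t$. Then it is likely that
\begin{equation}\label{eq:ball}
u(t)\le\exp\big(-\mu\min\{\ell+t,\ell^2\}\big)\quad\text{on }B(R(t)-\ell^2)
\end{equation}
for all $t\in[1,\ell^K]$ with $\min_{[0,t]}R\ge\ell^2$. If $\theta\equiv0$, the constants do not depend on $(R_1,\delta_1)$.
\end{proposition}
\begin{proof}
We stop all processes when $R$ falls below $\ell^2$, and we take $\delta=1/\ell$. Write $c_-=\max\{-c,0\}$. By \eqref{eq:beta} there are $w_*$ and $\kappa_0\in(0,1]$ such that $c+\beta\le-c_--3\kappa_0$ on $[w_*,\infty)$. Choose $\nu>0$ so that $u\le e^{-\ell}$ implies $w\ge3\nu\ell$.

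\emph{Step 1: the barrier.} Let $\rho$ be smooth and concave, with $\rho(s)=s$ for $s\le-\nu\ell$, $\rho(s)=0$ for $s\ge\nu\ell$ and $|\rho''|\le C/\ell$. Define
\[
A(t)=\min\{3\nu\ell+\kappa_0t,\ \ell^2/2\},\qquad\varphi=A+\rho(R-|x|-A).
\]
Then $\varphi\le\min\{A,R-|x|\}$, and $\varphi=A$ on $B(R-\frac34\ell^2)$, so that $|\Delta\varphi|\le C/\ell$. We have $|n|=\rho'$, and $\varphi\ge2\nu\ell$ wherever $|n|<1$. At time $0$ we have $H\le0$ on $B(R_0)$, while $\Psi(w)\le\ell^C$ everywhere. Hence $X(0)\le\ell^C$.

We work on the likely event that Lemma \ref{lem:basic}(ii) holds for all $t\in[1,\ell^K]$ and $|x|\le R(t)$. Since $\Psi(\Phi^{-1}(s))\ge s^C/C$, \eqref{eq:bump} gives $X\ge C^{-1}\ell^{-2d}u(t,x)^Ce^{\lambda\varphi(t,x)}$ at these points. So, at times $t\ge1$ with
\begin{equation}\label{eq:boot}
X(t)\le e^{\lambda\nu\ell},
\end{equation}
we have $u\le e^{-\mu\varphi}$ wherever $\varphi\ge2\nu\ell$. This implies \eqref{eq:ball}, and it also implies that $w\ge w_*$ wherever $|n|<1$. It remains to show that \eqref{eq:boot} persists.

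\emph{Step 2: the drift.} Let $t\ge1$ satisfy \eqref{eq:boot}. We have
\[
\partial_t\varphi+c|n|^2=(1-|n|)(A'-c|n|)+|n|(\kappa\theta-\eps).
\]
Where $|n|<1$, we also have
\[
\lambda p(A'-c|n|)+(c+\beta)(1+|n|)\le2\kappa_0+2c_-|n|-(c_-+3\kappa_0)(1+|n|)\le-\kappa_0 .
\]
Therefore, with $C_0$ independent of $K$,
\begin{equation}\label{eq:Bbound}
\mathcal B\le-\kappa_0(1-|n|)-\tfrac12\eps|n|-|\nabla H|^2+2\kappa\theta+C_0(\sigma^2+\ell^{-1}).
\end{equation}

\emph{Step 3: the gain in the absence of warm points.} Suppose that $\theta(t)=1$, and set $w_1=\Phi^{-1}(1-\delta_1/2)-R_1-1$. Let $|x|\le R+\ell$ and $w(x)\le w_1$. As $x$ is not warm, a fraction at least $\delta_1/2$ of the points $z\in B(R_1)$ satisfy $u(x+z)\le1-\delta_1/2$. For these $z$ we have $H(x)-H(x+z)\ge1$. We average \eqref{eq:poincare} over $z\in B(R_1)$, and use $\varphi\le R-|x|$ outside $B(R+\ell)$, to get
\[
\int_{\{w\le w_1\}}Z\le C\int Z|\nabla H|+e^{-\ell}.
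\]
Next, apply \eqref{eq:hardy} with a fixed $b\ge0$ that has $\bar b=1$ and is supported in $(-\infty,w_1]$. This gives $\int Z|n|^2\le C\int Z(|\nabla H|+\ell^{-1})+Ce^{-\ell}$. By Young's inequality,
\begin{equation}\label{eq:gap}
\int Z\le C_1\int Z\big(|\nabla H|^2+1-|n|\big)+\tfrac12,
\end{equation}
where $C_1\ge1$ depends on $(R_1,\delta_1)$ but not on $K$.

\emph{Step 4: conclusion.} Take $C_*\ge4C_0$ and $\kappa\le\kappa_0/(4C_1)$. We may assume that $\eps\le\kappa_0$. Since $\int Z\ge4X$, the bounds \eqref{eq:Bbound} and \eqref{eq:gap} give
\[
\dd X\le(1-\eps X)\,\dd t+X\,\dd M
\]
for $t\ge1$, as long as \eqref{eq:boot} holds. In particular, $\dd\log X\le-\frac12\eps\,\dd t+\dd M$ if also $X\ge2\ell$. On $[0,1]$ we simply use $\mathcal B\le C$.

The exponential martingale inequality, applied from each integer time, shows that
\[
M_t-M_s\le\tfrac12\eps(t-s)+\nu\ell\qquad\text{for all }0\le s\le t\le\ell^K
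\]
outside an event of probability $C\ell^K\exp(-\mu\eps\ell/\sigma^2)$. This is a likely event because $\eps\ell/\sigma^2\ge\ell+\sigma^{-2}$. On it, we integrate from the last time at which $X\le2\ell$, or from time $0$, and find $X\le\ell^Ce^{\nu\ell}<e^{\lambda\nu\ell}$. By continuity, \eqref{eq:boot} persists.
\end{proof}

We describe a solution at scale $\ell$ by its \emph{touched set} and its set of \emph{seeds},
\[
\cT_t=\{x:u(t,x)>e^{-\ell}\},\qquad\cS_t=\{x:u(t)\ge1-e^{-\ell}\text{ on }B(x,\ell^2)\}\subset\cT_t .
\]

\begin{corollary}\label{cor:crude}
It is likely that for all $t\in[\ell^2,\ell^K]$ and $x\in B(\ell^K)$,
\begin{align*}
\dist(x,\cT_0)\ge(c_0+\eps)t+2\ell^2&\implies x\notin\cT_t,\\
\dist(x,\cS_0)\le(c_0-\eps)t-2\ell^2&\implies x\in\cS_t .
\end{align*}
\end{corollary}
\begin{proof}
Use Proposition \ref{prop:ball} with $\theta\equiv0$. For the first claim, apply it to $u$ on the balls with lattice centres and integer radii that avoid $\cT_0$. For the second, apply it to $1-u$ on the balls of radius $\ell^2$ around a $1$-net of $\cS_0$. Only polynomially many balls are needed.
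\end{proof}

\subsection{Sharpening of fronts}

\begin{lemma}\label{lem:ignite}
One can choose $(R_1,\delta_1)$ so that $\PP(0\in\cS_{\ell^3})\ge1-e^{-\mu/\sigma^2}$ whenever the origin is warm at time $0$.
\end{lemma}
\begin{proof}
Fix a large constant $\ell_*$ and write $\ell=2^J\ell'$ with $J\ge1$ and $\ell'\in[\ell_*,2\ell_*)$. Take $R_1$ large and then $\delta_1$ small. By Lemma \ref{lem:basic}(i) with $\sigma=0$, we have $1-u^0(1)\le\frac12e^{-2\ell_*}$ on $B(4\ell_*^2)$. By Lemma \ref{lem:basic}(iii), the origin is then a seed at scale $\ell'$ at time $1$, with probability at least $1-e^{-\mu/\sigma^2}$.

Proposition \ref{prop:ball} for $1-u$, with $\theta\equiv0$ and $K=4$, shows that a seed at scale $l\ge\ell_*$ is a seed at scale $2l$ after any time in $[l^3,l^4]$. The exceptional probability is at most $\exp(-\mu(l+\sigma^{-2}))$. We use this for $l=2^j\ell'$, $0\le j<J$, with waiting times $l^3$, and lengthen the last one so that the total time is $\ell^3$. The exceptional probabilities are summable.
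\end{proof}

We fix this pair $(R_1,\delta_1)$ and the corresponding $\kappa$. We decrease $\sigma_0$ and increase $\ell_0$ so that $\eps\le\kappa/4$. The next result says that a front of any width $r$ becomes thin in time $\mathcal O(r)$.

\begin{proposition}\label{prop:sharp}
There is a $C$ such that the following holds if $r\ge\ell^5$ and $Cr\le t\le\ell^K$. If $\cT_0\subset\cS_0+B(r)$ in $B(x,2c_0t)$, then it is likely that $\cT_t\subset\cS_t+B(2\ell^5)$ in $B(x,1)$.
\end{proposition}
\begin{proof}
Let $x=0$. Put $c_1=c_0+\eps-\kappa$, so that $0<c_1\le c_0-\eps-\kappa/2$, and set $R^*(s)=\ell^5+c_1(t-s)$. If $\cT_0$ meets $B(R^*(0))$, then
\[
\dist(0,\cS_0)\le c_1t+2r\le(c_0-\eps)t-2\ell^2,
\]
and $0\in\cS_t$ is likely by Corollary \ref{cor:crude}. So we may assume that $u_0\le e^{-\ell}$ on $B(R^*(0))$.

Call a time $s\le t$ warm if $B(R^*(s)+\ell)$ contains a warm point at time $s$. Let $\theta$ be the indicator of the remaining times. Proposition \ref{prop:ball} applies with
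\[
R(s)=R^*(s)-\kappa\int_0^s(1-\theta)\le R^*(s).
\]
Let $\tau_1$ be the first warm time, and let $\tau_{i+1}$ be the first warm time in $[\tau_i+\ell^3,t]$. If $\tau_i\le t-2\ell^3$, we make a trial. We select a warm point $x_i\in B(R^*(\tau_i)+\ell)$, and we call the trial successful if $x_i\in\cS_{\tau_i+\ell^3}$. By Lemma \ref{lem:ignite}, the probability that the first $\lceil\ell\rceil$ trials all take place and fail is at most $e^{-\mu\ell/\sigma^2}$. Outside this event there are two cases.

If some trial succeeds, we apply Corollary \ref{cor:crude} at the time $s=\tau_i+\ell^3$ of the first success. Since $|x_i|\le\ell^5+C\ell^3+c_1(t-s)$, it shows that $\cS_t$ comes within $\ell^5+C\ell^3\le2\ell^5-1$ of the origin.

If no trial succeeds, then at most $\ell$ trials take place, so the warm times have measure at most $(\ell+2)\ell^3$. Hence $R\ge\ell^5/2$ on $[0,t]$, and \eqref{eq:ball} shows that $\cT_t$ does not meet $B(1)$.
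\end{proof}

\section{The limiting speed}\label{sec:speed}

\subsection{An approximate comparison principle}
The following lemma is the only place where we use $g>0$ and $q\ge0$.

\begin{lemma}\label{lem:robust}
There is a constant $c_*$ such that the following holds for $\ell\ge\sigma^{-1}$ and $t\le\ell^K$. If $u_0\le\tilde u_0+e^{-\ell}$ on $B(x,c_*t+2\ell)$, then $\E u(t,x)\le\E\tilde u(t,x)+e^{-\mu\ell}$.
\end{lemma}
\begin{proof}
Let $x=0$. By Lemma \ref{lem:basic}(i) we may assume that $t\ge1$. Put $\vartheta=e^{-\ell/(4d+2)}$ and $D=B(c_*t+\ell)$. Let $\hat u$ solve \eqref{eq:u} with $\hat u(0)=\tilde u_0$ and with the additional drift $\vartheta\,(q*\one_D)\,g(\hat u)$. This drift is a Cameron--Martin shift of the noise, with squared norm at most $t\vartheta^2\sigma^{-2}q(0)|D|^2$. By Girsanov's theorem and Pinsker's inequality, $|\E\hat u(t,0)-\E\tilde u(t,0)|\le e^{-\mu\ell}$.

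Let $F$ and $\hat F$ be the reaction terms of $u$ and $\hat u$. Where $u\ge\hat u$, we have $F-\hat F\le C(u-\hat u)$. The function $f+\sigma^2h$ decreases near $0$ and $1$, the function $g$ is bounded below elsewhere, and $q*\one_D\ge\mu$ on $D$. Hence there is a $\mu_1\in(0,1)$ such that
\[
F-\hat F\le0\qquad\text{at all points of $D$ where }0\le u-\hat u\le\mu_1\vartheta .
\]
Consider the weight
\[
\phi(s,z)=\Big[1+\exp\big(\sqrt{1+|z|^2}-c_*(t-s)-\ell\big)\Big]^{-1}.
\]
It satisfies $(\partial_s+\Delta)\phi\le-(c_*-C)\phi(1-\phi)$ and $\{\phi\ge\frac12\}\subset D$. Let $\tau$ be the first time $s\ge1$ at which $u-\hat u\ge\mu_1\vartheta$ somewhere in $\{\phi\ge\frac12\}$. For large $c_*$, \eqref{eq:kato} shows that $Y=\int(u-\hat u)_+\phi$ is a supermartingale on $[1,\tau\wedge t]$, and that $\E Y(1)\le CY(0)\le\ell^Ce^{-\ell}$.

If $\tau\le t$ and the H\"older bounds of Lemma \ref{lem:basic}(ii) hold for $u$ and $\hat u$, then \eqref{eq:bump} gives $Y(\tau)\ge\ell^{-C}\vartheta^{2d+1}=\ell^{-C}e^{-\ell/2}$. Thus $\PP(\tau\le t)\le e^{-\mu\ell}$. If $\tau>t$, then $u(t,0)\le\hat u(t,0)+\vartheta$.
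\end{proof}

\subsection{Fluctuations}

\begin{proposition}\label{prop:half}
There is a $c_\sigma$ with $|c_\sigma-c_0|\le C_*\sigma^2$ such that the following holds for $u_0=\one_{\{x_1<0\}}$. If $K\ge40$, $\ell\ge\sigma^{-2}$ and $N=\ell^K$, then
\[
\E\big|u(N,x)-\one_{\{x_1<c_\sigma N\}}\big|\le e^{-\mu\ell}\qquad\text{whenever }|x_1-c_\sigma N|\ge\ell^9\sqrt N .
\]
\end{proposition}
\begin{proof}
The function $\mathsf p(t,r)=\E u(t,r,y)$ does not depend on $y$. By comparison and translation invariance, it is nonincreasing in $r$. Set
\[
\mathsf t(r)=\inf\{t:\mathsf p(t,r)\ge\tfrac12\},\qquad\cE=\ell^8\sqrt N,\qquad I=[\ell^{K-1},\ell^{K+1}].
\]
Fix $s\in\{0\}\cup[\ell^6,N^2]$ and $t\in[s+\ell^7,N^2]$. By Proposition \ref{prop:sharp}, it is likely that $\cT_s\subset\cS_s+B(2\ell^5)$ in $B(N^4)$. By Corollary \ref{cor:crude}, it is then likely that
\begin{equation}\label{eq:order}
\cT_s+B\big(\tfrac12c_0(t-s)\big)\subset\cS_t\quad\text{and}\quad\cT_t\subset\cT_s+B\big(2c_0(t-s)\big)\qquad\text{in }B(N^3).
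\end{equation}
Taking $s=0$, and using Lemma \ref{lem:basic}(i) for $t\le\ell^7$, we see that $r/(3c_0)\le\mathsf t(r)\le3r/c_0$ for $r\in I$.

\emph{Step 1: concentration.} Let $x=re_1$ with $r\in I$. Write $t_j=j\ell^7$, $u_j=u(t_j)$ and $J=\lceil\ell^{K-5}\rceil$, and define
\[
\Sigma=\sum_{j=0}^J(1-u_j(x)),\qquad F_k(v)=\E\Big[\sum_{j=0}^k(1-u_j(x))\ \Big|\ u(0)=v\Big],\quad k\le J .
\]
By Lemma \ref{lem:robust}, the bound $v\le\tilde v+e^{-\ell}$ on $B(N^3)$ implies $F_k(\tilde v)\le F_k(v)+1$. Let $v_j$ be the indicator of $\cT_{t_j}+B(2c_0\ell^7)$, which is $\cF_{t_j}$-measurable. By \eqref{eq:order}, it is likely that
\[
u_j\le u_{j+1}+e^{-\ell},\qquad u_{j+1}\le v_j+e^{-\ell},\qquad v_j\le u_{j+4}+e^{-\ell}\qquad\text{on }B(N^3).
\]
By Markov's inequality, it is also likely that the last bound fails with conditional probability at most $e^{-\mu\ell}$ given $\cF_{t_j}$. So it is likely that
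\[
F_k(u_j)+1\ \ge\ F_k(u_{j+1})\ \ge\ F_k(v_j)-1\ \ge\ \E[F_k(u_{j+4})\,|\,\cF_{t_j}]-3\ \ge\ F_k(u_j)-7,
\]
where the last step uses the Markov property. It is therefore likely that all increments of the martingale
\[
\E[\Sigma\,|\,\cF_{t_j}]=\sum_{i<j}(1-u_i(x))+F_{J-j}(u_j)
\]
are at most $8$ in absolute value. They never exceed $J+1$, so truncating them at $8$ and recentring changes the martingale by at most $e^{-\mu\ell}$ in $L^1$. By Azuma's inequality, $|\Sigma-\E\Sigma|\le\ell\sqrt J$ is likely.

Let $j_*$ be the first index with $x\in\cT_{t_j}$. By \eqref{eq:order}, it is likely that $j_*\le J$ and $|\Sigma-j_*|\le2$. For each fixed $t\in[\ell^6,N^2]$, it is likely for the same reason that $x\in\cS_t$ if $t\ge t_{j_*+1}$, and that $x\notin\cT_t$ if $t\le t_{j_*-2}$. Times $t\le\ell^6$ are covered by Lemma \ref{lem:basic}(i). Since $\ell^7(\ell\sqrt J+4)\le\cE/2$, we conclude that $|\mathsf t(r)-\ell^7\E\Sigma|\le\cE/2$ and
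\begin{equation}\label{eq:window}
\mathsf p(t,r)\le e^{-\mu\ell}\ \text{ for }t\le\mathsf t(r)-\cE,\qquad\mathsf p(t,r)\ge1-e^{-\mu\ell}\ \text{ for }\mathsf t(r)+\cE\le t\le N^2 .
\end{equation}

\emph{Step 2: additivity.} Let $r,r',r+r'\in I$ and $s_\pm=\mathsf t(r)\pm\cE$. By \eqref{eq:window} and \eqref{eq:upgrade}, it is likely that
\[
u(s_-)-e^{-\mu\ell}\le\one_{\{x_1<r\}}\le u(s_+)+e^{-\mu\ell}\qquad\text{on }B(N^3).
\]
Lemma \ref{lem:robust} at the scale $\mu\ell\ge\sigma^{-1}$ gives, for $t\le N^2$,
\[
\mathsf p(s_-+t,r+r')-e^{-\mu\ell}\le\mathsf p(t,r')\le\mathsf p(s_++t,r+r')+e^{-\mu\ell}.
\]
Taking $t=\mathsf t(r')\mp\cE$ and using \eqref{eq:window}, we obtain
\begin{equation}\label{eq:additive}
|\mathsf t(r+r')-\mathsf t(r)-\mathsf t(r')|\le3\cE .
\end{equation}

\emph{Step 3: the limit.} Apply \eqref{eq:additive} to the pair $(2^kr,2^kr)$ at the scale $2^{k/K}\ell$. The error is at most $3\cdot2^{0.7k}\cE$. Hence $\mathsf t_\infty(r)=\lim_k2^{-k}\mathsf t(2^kr)$ exists for every $r>0$, and $|\mathsf t-\mathsf t_\infty|\le C\cE$ on $I$. The function $\mathsf t_\infty$ is monotone, and it is additive by \eqref{eq:additive}. So $\mathsf t_\infty(r)=r/c_\sigma$ for some $c_\sigma\in[c_0/3,3c_0]$, which does not depend on $K$. The claimed estimate follows from \eqref{eq:window} with $t=N$ and $r=c_\sigma N\pm\ell^9\sqrt N$. Comparing it with Corollary \ref{cor:crude} as $\ell\to\infty$ gives $|c_\sigma-c_0|\le C_*\sigma^2$.
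\end{proof}

\subsection{Expansion in $\sigma$}\label{sec:expansion}
An upper bound on the speed requires only a lower bound on the entropy dissipation. We obtain the latter from the most recent part of the noise. We start with the linear problem \eqref{eq:vstar}, and put
\[
\Theta=v_*/\Phi',\qquad U_t=\E\Theta(t)^2,\qquad V_t=\E|\nabla\Theta(t)|^2 .
\]
Then $\dd\Theta=\cL\Theta\,\dd t+G_0\,\dd W^Q_t$, where $\cL=\Delta+(c+2\beta)\partial_{x_1}$ is symmetric for the weight $m$. All coefficients have bounded derivatives, so $U_t$ and $V_t$ are bounded smooth functions of $x_1$.

\begin{lemma}\label{lem:linear}
The limit \eqref{eq:c2} exists and equals $\lim_{S\to\infty}\big(\overline{\iota_0}-\overline{aV_S}\big)$.
\end{lemma}
\begin{proof}
By the It\^o isometry, $U_t$ and $V_t$ increase with $t$. Moreover, $\partial_tU_t$ is the expectation of $G_0(\Xi_t)G_0(\Xi'_t)q(\Xi_t-\Xi'_t)$, where $\Xi,\Xi'$ are independent $\cL$-diffusions with the same starting point. Their transverse components are Brownian motions. As $d\ge2$ and $q$ vanishes at infinity, $\partial_tU_t\to0$ uniformly. It\^o's formula gives
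\begin{equation}\label{eq:balance}
\partial_tU=\cL U-2V+q(0)G_0^2 .
\end{equation}
In particular $\overline{V_t}\uparrow\frac12q(0)\overline{G_0^2}$, so $\overline{aV_t}$ converges. Differentiating the wave equation twice yields $\cL a=-\cL\beta=f''(\Phi)\Phi'$. Integrating \eqref{eq:balance} against $am$, we find
\[
\overline{\iota_0}-\overline{aV_S}=-\overline{h(\Phi)/\Phi'}-\tfrac12\overline{f''(\Phi)\Phi'U_S}+o(1)\qquad\text{as }S\to\infty.
\]
This is \eqref{eq:c2}, since $m=\Phi'\psi_{\rm tw}$.
\end{proof}

Now take $u_0=\one_{\{x_1<0\}}$, $\varphi=x_1-ct$ and $\delta=\sigma^3$. The law of $u$ is invariant under translations in $y$. Lemmas \ref{lem:entropy} and \ref{lem:hardy} remain valid, without the martingale, if $\int\dd x$ is replaced by $\langle\,\cdot\,\rangle=\E\int_\R\cdot\ \dd x_1$. Indeed, derivatives in $y$ have mean zero. The integrals in $x_1$ converge because $e^{\lambda\varphi}$ decays at $-\infty$, while $\E u$ has Gaussian decay at $+\infty$ by Lemma \ref{lem:basic}(i). For $t\ge1$ set
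\[
\Lambda=\langle pZ\rangle,\qquad\mathcal D=\langle aZ|\nabla H|^2\rangle/\Lambda .
\]
By Cauchy--Schwarz, $\langle Z|\nabla H|\rangle\le C\Lambda\sqrt{\mathcal D}$. Applying \eqref{eq:hardy} to $b$ and to $p$ therefore gives
\begin{equation}\label{eq:average}
\langle bZ\rangle/\Lambda=\lambda\bar b+\mathcal O\big(\|b\|_\infty\sqrt{\mathcal D}\big).
\end{equation}
The first three terms in \eqref{eq:B} vanish. Since $C\sigma^2\sqrt{\mathcal D}\le\sigma\mathcal D+C^2\sigma^3$, we arrive at
\begin{equation}\label{eq:Lambda}
(\log\Lambda)'\le-(1-\sigma)\mathcal D+\lambda\sigma^2\overline{\iota_0}+o(\sigma^2),
\end{equation}
uniformly in $t$.

\begin{lemma}\label{lem:diss}
Fix $S,\eta>0$. For small $\sigma$ and all $s\ge1$, the bound $\mathcal D(s)\le\sigma$ implies $\mathcal D(s+S)\ge\lambda\sigma^2(\overline{aV_S}-\eta)$.
\end{lemma}
\begin{proof}
Fix $\eta_1>0$ and a cut-off $\chi\in C_c^\infty(\R;[0,1])$. The vector
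\[
\mathcal J=\chi(w)\sqrt{a(w)m(w)}\,e^{-\lambda w/2}\,(e_1-\nabla w)
\]
is a fixed smooth function of $(1-\delta)(u,\nabla u)$, affine in the gradient, and $aZ|\nabla H|^2\ge e^{\lambda\varphi}|\mathcal J|^2$. Given $x$, we evaluate $\mathcal J$ at $(s+S,x+cSe_1)$, where $\varphi$ takes the value $\varphi(s,x)$. By Lemma \ref{lem:basic}(iv),
\[
\E\big[|\mathcal J|^2\,\big|\,\cF_s\big]\ge\E\big[\,|\mathcal J-\E[\mathcal J|\cF_s]|^2\,\big|\,\cF_s\big]=\sigma^2\,\mathcal V\big(u(s,x+\cdot)\big)+\mathcal O(\sigma^3),
\]
where $\mathcal V$ is the variance of the linearisation of $\mathcal J$. The functional $\mathcal V$ is continuous on $L^1_{\rm loc}$. For the initial condition $z\mapsto\Phi(\xi+z_1)$, the factor $e_1-\nabla w$ vanishes along the deterministic solution, and its linearisation has the law of $-\nabla\Theta$. In this case, therefore, $\mathcal V=(\chi^2amV_S)(\xi)e^{-\lambda\xi}$.

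At time $s$, define $\omega(x)=\int e^{-|z|}(|H(x+z)-H(x)|\wedge1)\,\dd z$. With $\xi=w(s,x)$ we have
\[
\int e^{-|z|}\,|u(s,x+z)-\Phi(\xi+z_1)|\,\dd z\le C(\omega(x)+\delta).
\]
As $\chi$ has compact support, there is an $\eta_2>0$ such that, for small $\sigma$ and whenever $\omega(x)\le\eta_2$,
\[
\E\big[(aZ|\nabla H|^2)(s+S,x+cSe_1)\,\big|\,\cF_s\big]\ge\sigma^2\big[(\chi^2aV_S-\eta_1)Z\big](s,x).
\]
If $\mathcal D(s)\le\sigma$, then \eqref{eq:poincare} and dominated convergence in $z$ give $\langle Z\omega\rangle=o(\Lambda(s))$. So the points with $\omega>\eta_2$ are negligible. Using \eqref{eq:average}, we get
\[
\mathcal D(s+S)\Lambda(s+S)\ge\sigma^2\Lambda(s)\big(\lambda\overline{\chi^2aV_S}-C\eta_1-o(1)\big).
\]
By \eqref{eq:Lambda}, $\Lambda(s+S)\le e^{C\sigma^2S}\Lambda(s)$. It remains to take $\eta_1$ small and $\chi=1$ on a long interval.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:speed}]
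Under (HIn) we have $\one_{\{x_1<-\ell^2\}}-e^{-\ell}\le u_0\le\one_{\{x_1<\ell^2\}}+e^{-\ell}$. So \eqref{eq:fluct} follows from Lemma \ref{lem:robust} and Proposition \ref{prop:half} with $K$ large.

For the expansion, Lemma \ref{lem:diss} implies that
\[
\mathcal D(s+S)+C\sigma\mathcal D(s)\ge\lambda\sigma^2(\overline{aV_S}-\eta)\qquad\text{for all }s\ge1.
\]
Integrating this together with \eqref{eq:Lambda}, we find for small $\sigma$ that
\[
\limsup_{t\to\infty}t^{-1}\log\Lambda(t)\le\lambda\sigma^2\big(\overline{\iota_0}-\overline{aV_S}+2\eta\big).
\]
On the other hand, let $c'<c_\sigma$. By \eqref{eq:fluct}, the interval $x_1\in[c't-1,c't]$ alone contributes at least $\mu e^{\lambda(c'-c_0)t}$ to $\Lambda(t)$ for large $t$. With Lemma \ref{lem:linear}, we obtain $\limsup_{\sigma\downarrow0}(c_\sigma-c_0)/\sigma^2\le c_2$. The same argument applies to $1-u(t,-x)$, for which $c_0$, $c_\sigma$ and $c_2$ all change sign. This gives the matching lower bound.
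\end{proof}

\begin{remark}\label{rem:nagumo}
Consider \eqref{eq:nagumo} with Stratonovich noise. Then $G_0=-\sqrt2$, $h(\Phi)/\Phi'=q(0)\beta$ and $\overline{V_\infty}=q(0)$. Since $\bar\beta=-c_0/2$, Lemma \ref{lem:linear} gives
\[
c_2=\tfrac12c_0q(0)+\overline{\beta\,(V_\infty-q(0))}.
\]
Replace $q$ by $q(\cdot/r)$, and let $\Theta^\perp$ be $\Theta$ minus its $m$-average in $x_1$. The analogue of \eqref{eq:balance} for $\Theta^\perp$ shows that
\[
\overline{\E|\nabla\Theta^\perp|^2}\le q(0)-\iint q\big((\xi-\xi')e_1/r\big)m(\xi)m(\xi')\,\dd\xi\,\dd\xi',
\]
which tends to zero as $r\to\infty$. Hence $V_\infty\to q(0)$ in $L^1(m)$, and $c_2\to\frac12c_0q(0)>0$. In contrast, spatially constant noise only shifts the wave by a Brownian motion and leaves its speed unchanged. The acceleration is thus caused by the transverse fluctuations, in qualitative agreement with \cite{SN}.
\end{remark}

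\section{Nonlinear stability}\label{sec:stab}
Throughout this section we assume (HIso). Proposition \ref{prop:half} then holds for half-spaces of every orientation, with the same $c_\sigma$.

\subsection{Huygens' principle}

\begin{proposition}\label{prop:huygens}
For any initial condition and any $t\in[\ell^{70},\ell^{80}]$, it is likely that for all $x\in B(\ell^K)$,
\begin{align*}
\dist(x,\cT_0)\ge c_\sigma t+Ct/\ell&\implies x\notin\cT_t,\\
\dist(x,\cS_0)\le c_\sigma t-Ct/\ell&\implies x\in\cS_t .
\end{align*}
\end{proposition}
\begin{proof}
If $\ell\le\sigma^{-2}$, then $\eps+|c_\sigma-c_0|\le C/\ell$ and Corollary \ref{cor:crude} suffices. So let $\ell\ge\sigma^{-2}$ and $N=\ell^{40}$.

Suppose that $u_0\le e^{-\ell}$ on $B(R)$, with $\ell^{60}\le R\le\ell^{81}$. Let $|x|\le R-c_\sigma N-\ell^{30}$, and write $x=|x|e$ with $|e|=1$. Since $(R-\ell^{21})^2+(c_*N+2\ell)^2\le R^2$, we have
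\[
u_0(z)\le\one_{\{z\cdot e>R-\ell^{21}\}}+e^{-\ell}\qquad\text{for }z\in B(x,c_*N+2\ell).
\]
Lemma \ref{lem:robust} and Proposition \ref{prop:half} give $\E u(N,x)\le e^{-\mu\ell}$. We apply \eqref{eq:upgrade}, and then Proposition \ref{prop:ball} at the scale $\mu'\ell$ for a time $\ell^2$. This shows that it is likely that
\[
u(N+\ell^2)\le e^{-\ell}\qquad\text{on }B(R-c_\sigma N-2\ell^{30}).
\]
In the same way, if $u_0\ge1-e^{-\ell}$ on $B(R)$, it is likely that $u(N+\ell^2)\ge1-e^{-\ell}$ on $B(R+c_\sigma N-2\ell^{30})$.

We iterate these two statements at most $t/N$ times, which produces a total error $\mathcal O(t/\ell^{10})$ in the radius. Corollary \ref{cor:crude} covers a final time interval of length between $\ell^2$ and $2N$. For the second implication, we also use it during an initial time $\ell^{61}$, to grow a seed into a ball of radius $\ell^{60}$. These two steps cost $\mathcal O(\ell^{61})$. A union bound over centres, as in Corollary \ref{cor:crude}, completes the proof.
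\end{proof}

The geometric flow has the following regularising property.

\begin{lemma}\label{lem:geom}
Let $\Gamma:\R^{d-1}\to\R$ be $\theta$-Lipschitz with $\theta\le1$, and let $A$ be a closed set with $\{x_1\le\Gamma-r\}\subset A\subset\{x_1\le\Gamma+r\}$. If $r/\rho$ is sufficiently small, then $\{\dist(\cdot,A)\le\rho\}=\{x_1\le\tilde\Gamma\}$ for a function $\tilde\Gamma$ with Lipschitz constant at most $\theta+12\sqrt{r/\rho}$, and
\[
|\dist(x,A)-\rho|\ge\tfrac12\min\{|x_1-\tilde\Gamma(y)|,\rho\}.
\]
\end{lemma}
\begin{proof}
Let $x$ be a point of differentiability of $\dist(\cdot,A)$ with $D=\dist(x,A)>\rho/2$. Let $\nu=(\nu_1,\nu')$ be the gradient at $x$, so that $|\nu|=1$ and $x-D\nu\in A$. For every unit vector $z=(z_1,z')$ with $z_1\le-\theta|z'|$ and every $s\ge0$, the point $x-D\nu-2re_1+sz$ lies in $A$. Hence $|D\nu-sz|\ge D-2r$. If $\nu\cdot z>0$, the choice $s=D\,\nu\cdot z$ gives $(\nu\cdot z)^2\le4r/D$. In all cases, $\nu\cdot z\le\zeta:=\sqrt{8r/\rho}$.

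It follows that $\nu_1\ge-\zeta$ and $|\nu'|\le\theta\nu_1+2\zeta$. For small $\zeta$, this forces $\nu_1\ge\frac12$ and $|\nu'|\le(\theta+4\zeta)\nu_1$. So, in the region where it exceeds $\rho/2$, the distance increases at rate at least $\frac12$ along $e_1$, and it is nondecreasing along the cone $z_1\ge(\theta+4\zeta)|z'|$. All the claims follow.
\end{proof}

\subsection{Improvement of flatness}\label{sec:flat}
We call a function $v$ \emph{$\ell$-flat with graph $\Gamma$} if $\Gamma:\R^{d-1}\to\R$ is $\ell^{-1/5}$-Lipschitz and
\[
|v(x)-\one_{\{x_1<\Gamma(y)\}}|\le e^{-\ell}\qquad\text{for all }x\in B(\Gamma(0)e_1,\ell^{76})\text{ with }|x_1-\Gamma(y)|\ge\ell^{74.5}.
\]

\begin{proposition}\label{prop:improve}
Let $2\tau=(2\ell)^{75}-\ell^{75}$. If $u_0$ is $2\ell$-flat with graph $\Gamma$, then it is likely that $u(2\tau)$ is $\ell$-flat with an $\cF_\tau$-measurable graph $\tilde\Gamma$ that satisfies $|\tilde\Gamma(0)-\Gamma(0)|\le C\ell^{75}$.
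\end{proposition}
\begin{proof}
Assume that $\Gamma(0)=0$. The set $\{x_1\le\Gamma\}+B(c_\sigma\tau)$ is the subgraph of a function $\hat\Gamma$. As a supremum of translates of $\Gamma$, this function is $(2\ell)^{-1/5}$-Lipschitz. Let $r=C\ell^{74.5}$ with $C$ large. In $B(5\ell^{76})$ we have
\[
\{x_1\le\Gamma-r/2\}\subset\cS_0\subset\cT_0\subset\{x_1\le\Gamma+r/2\}.
\]
By Propositions \ref{prop:huygens} and \ref{prop:sharp}, it is likely that in $B(4\ell^{76})$,
\[
\{x_1\le\hat\Gamma-r\}\subset\cS_\tau\subset\cT_\tau\subset\{x_1\le\hat\Gamma+r\}\qquad\text{and}\qquad\cT_\tau\subset\cS_\tau+B(2\ell^5).
\]
Put $A=(\cS_\tau\cap B(3\ell^{76}))\cup\{x_1\le\hat\Gamma-r\}$, and apply Proposition \ref{prop:huygens} again from time $\tau$. It is likely that for all $x\in B(2\ell^{76})$,
\[
\dist(x,A)\le c_\sigma\tau-C\ell^{74}\implies x\in\cS_{2\tau},\qquad\dist(x,A)\ge c_\sigma\tau+C\ell^{74}\implies x\notin\cT_{2\tau}.
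\]
Now use Lemma \ref{lem:geom} with $\rho=c_\sigma\tau$. The resulting graph satisfies $|\tilde\Gamma(0)|\le C\ell^{75}$, and its Lipschitz constant is at most $(2\ell)^{-1/5}+C\ell^{-1/4}\le\ell^{-1/5}$. Every point with $|x_1-\tilde\Gamma(y)|\ge\ell^{74.5}$ satisfies the corresponding one of the two distance conditions above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Let $y_0=0$, and define
\[
\ell_k=2^k\ell,\qquad s_k=t-\ell^2-(\ell_k^{75}-\ell^{75}),\qquad k\ge0
\]
(in this proof only, $\ell_0$ denotes $\ell$). Let $k_*$ be the last index with $s_k\ge\ell_k^{70}$, and let $k_*=-1$ if there is none. For each $k$ we use an event that is likely at the scale $\ell_k$. The exceptional probabilities then add up to at most $\exp(-\mu(\ell+\sigma^{-2}))$, whatever the value of $t$.

Suppose that $k_*\ge0$. Then $s_{k_*}\le C\ell_{k_*}^{75}$. By (HIn) and Proposition \ref{prop:huygens}, $u(s_{k_*})$ is $\ell_{k_*}$-flat with the constant graph $c_\sigma s_{k_*}$. Applying Proposition \ref{prop:improve} successively, we find that $u(s_k)$ is $\ell_k$-flat with some graph $\Gamma_k$ for $k=k_*,\dots,0$. We put $\gamma=\Gamma_0(0)$, so that $|\Gamma_k(0)-\gamma|\le C\ell_k^{75}$. If $k_*=-1$, we put $\gamma=0$.

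The region in \eqref{eq:flat} is the union of the sets
\begin{align*}
D_0&=\{|y|\le\ell^{75},\ \ell^{74.9}\le|x_1-\gamma|\le\ell_1^{75.5}\},\\
D_k&=\{|y|\le\ell^{75},\ \ell_k^{75.5}\le|x_1-\gamma|\le\ell_{k+1}^{75.5}\},\qquad k\ge1.
\end{align*}
Let $k\le k_*$ and $x\in D_k$. Consider the ball around $x$ of radius $2c_0(t+1-s_k)+2\ell_k^2$. For $k=0$ this radius is $\mathcal O(\ell^2)$, and $|\Gamma_0-\gamma|\le2\ell^{74.8}$ on the ball. For $k\ge1$, both the radius and $|\Gamma_k-\gamma|$ are $\mathcal O(\ell_k^{75})$. In either case, $u(s_k)$ is within $e^{-\ell_k}$ of the constant $\one_{\{x_1<\gamma\}}$ on the ball. Since $t-s_k\ge\ell_k^2$, Proposition \ref{prop:ball} for $u$ or $1-u$ gives the required bound on $[t,t+1]\times B(x,1)$. Polynomially many such unit balls cover $D_k$.

Now let $k>k_*$. If $k=0$, then $t\le2\ell^{70}$ and $\gamma=0$. If $k\ge1$, then $t+|\gamma|\le C\ell_k^{75}$. By (HIn), the same argument applies from time $0$, with Proposition \ref{prop:ball} used at the scale $\ell_k^2$.
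\end{proof}

\subsection{Return to the planar wave}\label{sec:liouville}

\begin{lemma}\label{lem:liouville}
Let $0\le v\le1$ solve $\partial_tv=\Delta v+f(v)$ on $(-\infty,1]\times\R^d$. Suppose that there are a function $\Gamma(t,y)$ and an $\alpha\in(0,1)$ such that
\begin{enumerate}[\upshape(a)]
\item $v(t,x)-\one_{\{x_1<\Gamma(t,y)\}}\to0$ uniformly as $|x_1-\Gamma(t,y)|\to\infty$;
\item $|\Gamma(t,y)-\Gamma(t,y')|\le C(1+|y-y'|)^\alpha$ for all $t,y,y'$.
\end{enumerate}
Then $v(t)$ is a translate of $\Phi(x_1)$ for every $t$.
\end{lemma}
\begin{proof}
Fix $z\in\R^{d-1}$ and set $v^s(t,x)=v(t,x_1-s,y+z)$ for $s\ge0$. Choose $b>0$ with $f'\le-b$ on $[0,b]\cup[1-b,1]$. Choose a strip $\Pi=\{|x_1-\Gamma(t,y)|\le A\}$ so wide that $v\le b$ ahead of $\Pi$, and $v^s\ge1-b$ behind $\Pi$ for all $s\ge0$.

If $v^s\ge\min\{v,1-b\}$ on $\Pi$, then $v^s\ge v$ everywhere. Indeed, wherever $v>v^s$, both values lie in $[0,b]$ or both lie in $[1-b,1]$. So $(v-v^s)_+$ is a bounded ancient subsolution for $\partial_t-\Delta+b$, and it vanishes. This applies for large $s$, so there is a smallest $s_*\ge0$ with $v^{s_*}\ge v$.

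Suppose that $s_*>0$. Then $\inf_\Pi(v^{s_*}-v)=0$, since otherwise the boundedness of $\nabla v$ would allow us to decrease $s_*$. Translate along a minimising sequence and pass to a limit $\tilde v$. By the strong maximum principle, $\tilde v^{s_*}=\tilde v$ for $t\le0$. Hence $\tilde v(0,-ks_*,kz)$ does not depend on $k\in\mathbb Z$. But by (a) and (b), it tends to $1$ as $k\to\infty$ and to $0$ as $k\to-\infty$. So $s_*=0$. As $z$ is arbitrary, $v$ does not depend on $y$.

By (a) and parabolic regularity, the functions $v(t_n,\cdot+\Gamma(t_n,0))$ converge uniformly along some sequence $t_n\to-\infty$. The solution that starts from their limit converges uniformly to a translate of the wave \cite{FM}. By continuous dependence, $v$ is therefore arbitrarily close to translates of $\Phi$ at arbitrarily early times. The Lyapunov stability of the wave now implies the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
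Suppose that the claim fails. After translating in $y$, we find $\sigma_n\to0$, $t_n\to\infty$ and initial data satisfying (HIn) with the same $L$, for which the event in \eqref{eq:main} with $y_0=0$ has probability larger than $\exp(-1/(n\sigma_n^2))$.

Take the constant $\ell_0$ in Theorem \ref{thm:flat} to be a large integer. For an integer $M\ge\ell_0$, let $\mathcal G_{M,n}$ be the event on which the following two statements hold.
\begin{enumerate}[(1)]
\item For all integers $0\le j\le M$ and $\ell_0\le\ell\le M$, and all $y_0\in\mathbb Z^{d-1}$ with $|y_0|\le M$, the bound \eqref{eq:flat} holds with $t=t_n-j$ and some $\gamma=\gamma(j,\ell,y_0)$.
\item On $[t_n-M,t_n+1]\times B(\zeta e_1,M^2)$, the solution is within $1/M$ of the deterministic solution that starts from $u(t_n-M)$. Here $\zeta=\sup\{x_1:u(t_n-M,x_1,0)\ge\frac12\}$, which is $\cF_{t_n-M}$-measurable and is finite under (1).
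\end{enumerate}
By Theorem \ref{thm:flat} and Lemma \ref{lem:basic}(iii), $\mathcal G_{M,n}$ fails with probability at most $\exp(-\mu_M/\sigma_n^2)$ for large $n$. Hence there are $M_n\to\infty$ and realisations $u_n$ that belong both to $\mathcal G_{M_n,n}$ and to the event in \eqref{eq:main}.

Consider two positions in (1), at scales $\ell'\le\ell$, whose time intervals and transverse balls intersect. By \eqref{eq:flat} they differ by at most $2\ell^{74.9}$. In particular, $\gamma_n=\gamma(0,\ell_0,0)$ is within $CM_n$ of $\zeta$, and each difference $\gamma(j,\ell,y_0)-\gamma_n$ is bounded in $n$. Along a subsequence, all these differences converge. By (2) and parabolic regularity, we may also assume that $u_n(t_n+\cdot,\ \cdot+\gamma_ne_1)$ converges locally uniformly on $(-\infty,1]\times\R^d$ to a deterministic solution $v$.

Let $\Gamma(t,y)$ be the limiting position at scale $\ell_0$, for a time interval that contains $t$ and a lattice point nearest to $y$. The bounds \eqref{eq:flat} pass to the limit at every scale. Together with the comparison of positions above, they give (a) and (b) of Lemma \ref{lem:liouville} with $\alpha=749/750$. So each $v(t)$ is a translate of $\Phi$.

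Finally, \eqref{eq:flat} with $j=0$ and large $\ell$ controls the tails in $x_1$, so the convergence is uniform on $[0,1]\times\R\times\{|y|\le R\}$. This contradicts the choice of $u_n$.
\end{proof}

\end{document}
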